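\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dq}{\overline{\partial}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[$\dq$ at arbitrary isolated singularities]{The $\dq$-equation in $L^p$ and H\"older spaces at arbitrary isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $\dq$-equation near an isolated singular point, with no hypothesis on the exceptional set of a desingularization. For every isolated surface singularity and every $1\leq p\leq\infty$, we determine the obstructions to solving it in $L^p$. In any dimension $d$, we show that the obstructions for $(0,1)$-forms are finite-dimensional, bound them from both sides, and compute the periods of closed $L^p$-forms of degree $(0,d-1)$. A bounded $(0,1)$-form which is exact off the singular point has a solution in $C^{1/\mu}$, where $\mu$ is the multiplicity. This exponent is optimal.
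\end{abstract}

\maketitle

\section{Introduction}

On a strongly pseudoconvex domain in a Stein manifold, the equation $\dq u=\omega$ is solvable in every $L^p$-space, and bounded data admit H\"older continuous solutions. One singular point in the interior can destroy these properties. We want to know exactly when this happens.

Throughout, $Y\subset\C^n$ is an analytic set of pure dimension $d\geq2$. We fix a smoothly bounded strongly pseudoconvex neighborhood $\Omega\subset\subset Y$ of $0$, and assume that $0$ is the only singular point of $Y$ in $\overline\Omega$. The manifold $\Omega^*=\Omega\setminus\{0\}$ carries the induced metric, and $\dq$ acts on it in the sense of distributions. For $1\leq p\leq\infty$, let $p'$ be the conjugate exponent and
$$H^q_{(p)}=\frac{L^p_{0,q}(\Omega^*)\cap\ker\dq}{L^p_{0,q}(\Omega^*)\cap\dq L^p_{0,q-1}(\Omega^*)}.$$
If this space has finite dimension, then exact forms have solutions with $L^p$-estimates by the open mapping theorem. There are two problems:

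\medskip
{\bf 1.} Compute the spaces $H^q_{(p)}$.

{\bf 2.} Find the best H\"older exponent for solutions with bounded data.
\medskip

Ruppenthal \cite{Ru1} gave sufficient conditions for the vanishing of $H^1_{(2)}$ and $H^1_{(\infty)}$ when the exceptional set of a desingularization is regular. For cones, he also obtained necessary conditions and H\"older estimates. The case $p=2$ was later treated for all isolated singularities by {\O}vrelid and Vassiliadou \cite{OV} and by Ruppenthal \cite{Ru4}, following \cite{PS,FOV1,FOV2}. In degree $d-1$, their answer involves a divisor which is identified explicitly when no three exceptional components meet. See \cite{Ru5} for canonical Gorenstein singularities.

For $p\neq2$, the results known to us concern special classes. For cones, \cite{Ru2} computes $H^q_{(p)}$ if $p=1$ or $2d/p$ is not an integer; see also \cite{LR}. For du Val singularities, \cite{ALRSW} proves solvability for large $p$ and H\"older estimates. Other H\"older estimates appear in \cite{FG,AZ,RZ}.

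To state our results, choose by Hironaka's theorem a desingularization $\pi:M\rightarrow Y$ near $\overline\Omega$ such that $X=\pi^{-1}(0)$ is a divisor with simple normal crossings and:
\begin{itemize}
\item the functions $z_1,\dots,z_n$ generate an invertible sheaf $\OO(-Z)$;
\item the $d$-forms $dz_{i_1}\wedge\dots\wedge dz_{i_d}$ generate an invertible sheaf $K_M(X-J)$.
\end{itemize}
All divisors below are supported on $X$. For a real divisor $\Theta$, put
$$[\Theta]_p=\lceil\Theta\rceil-X\quad(p<\infty),\qquad[\Theta]_\infty=\lfloor\Theta\rfloor.$$
For an integral divisor $D$ and $q\geq1$, let $R^q(D)$ be the finite-dimensional stalk $(R^q\pi_*\OO(D))_0$. If $D'\leq D$, let $R^q(D',D)$ be the image of $R^q(D')$ in $R^q(D)$.

The pull-back of the metric degenerates at different rates in different directions, so the $L^p$-forms on $Y$ are not described by a single weight on $M$. Two observations deal with this. A primitive has one differential less than the form, and the resulting spare factor $|z|$ allows us to use non-critical weights. Moreover, when a class is tested by Serre duality, a radial cut-off function removes the radial component of the form.

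\begin{thm}\label{thm:one}
Let $1\leq p\leq\infty$ and $D=[\frac2pJ]_p$. Then $H^1_{(p)}$ embeds naturally into $R^1(D)$, and
$$R^1\big([\tfrac2pJ-J+(d-1)Z]_p,D\big)\subset H^1_{(p)}\subset R^1\big(\lfloor\tfrac2pJ-Z\rfloor,D\big).$$
If $p\geq2$, a closed $(0,1)$-form in $L^p$ which is exact on some punctured neighborhood of $0$ has a solution in $L^p(\Omega^*)$. In particular, $H^1_{(p)}=0$ for all $2\leq p\leq\infty$ if $d\geq3$ and $Y$ is Cohen--Macaulay at $0$.
\end{thm}

For example, $R^1(-X)=0$ implies $H^1_{(\infty)}=0$. By the theorem on formal functions, this contains the sufficient condition for bounded solvability in \cite{Ru1}.

For surfaces we obtain the complete answer. Let $\KK$ be the space of germs of holomorphic $d$-forms on punctured neighborhoods of $0$. Let $\KK_p\subset\KK$ consist of the forms $\psi$ such that, for small fixed $r$,
\begin{align*}
\big\|\psi/|z|\big\|_{L^{p'}(\epsilon<|z|<r)}&=O(\log1/\epsilon)\ \text{ as }\epsilon\rightarrow0&&\text{if }p<\infty,\\
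\big\|\psi/|z|\big\|_{L^1(|z|<r)}&<\infty&&\text{if }p=\infty.
\end{align*}

\begin{thm}\label{thm:surface}
Let $d=2$. Then $H^2_{(p)}=0$ for all $p$, and:
\begin{itemize}
\item[(a)] For $1\leq p\leq2$, for $p=\infty$, and for all but finitely many other $p$,
$$H^1_{(p)}\cong R^1\big([Z+(\tfrac2p-1)J]_p,\ [\tfrac2pJ]_p\big).$$
\item[(b)] For all $2\leq p\leq\infty$, the space $H^1_{(p)}$ is dual to $\KK/\KK_p$.
\end{itemize}
\end{thm}

Thus, on a surface $\{f=0\}\subset\C^3$, every bounded closed $(0,1)$-form has a bounded solution if and only if
$$\int_{\Omega^*}\frac{dV}{|z|\,|df|}<\infty.$$
For complete intersections of any dimension, Theorems \ref{thm:one} and \ref{thm:surface} determine $H^1_{(p)}$ for all $p\geq2$.

The duality in (b) is given by periods. For a closed $(0,d-1)$-form $\omega$ and $\psi\in\KK$, set
$$\langle\omega,\psi\rangle=\int\dq\chi\wedge\omega\wedge\psi,$$
where $\chi$ is a cut-off function with small support which equals $1$ near $0$. The value does not depend on $\chi$. Such integrals were used for $p=2$ in \cite{OV}, and for du Val singularities in \cite{ALRSW}.

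\begin{thm}\label{thm:periods}
For all $d\geq2$ and $1\leq p\leq\infty$, the periods identify the image of $H^{d-1}_{(p)}\rightarrow H^{d-1}(\Omega^*,\OO)$ with the dual of the finite-dimensional space $\KK/\KK_p$.
\end{thm}

For $p=2$ and $\Omega$ a small ball, this map is injective by \cite{FOV2} (see also \cite[Section 1]{OV}). So we obtain $H^{d-1}_{(2)}$ explicitly, whatever the intersections of the exceptional components.

As in \cite{Ru1}, H\"older norms refer to the inner distance of $Y$, the infimum of the lengths of connecting paths.

\begin{thm}\label{thm:hoelder}
Let $\mu\geq2$ be the multiplicity of $Y$ at $0$. There is a constant $C$ such that every closed $\omega\in L^\infty_{0,1}(\Omega^*)$ which is exact on a punctured neighborhood of $0$ has a solution $u$ with
$$\|u\|_{C^{1/\mu}(\overline\Omega)}\leq C\|\omega\|_{L^\infty_{0,1}(\Omega^*)}.$$
For each $\mu\geq2$ and $\alpha>1/\mu$, there are an isolated surface singularity of multiplicity $\mu$ and such a form $\omega$ for which no solution is $C^\alpha$ near $0$.
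\end{thm}

Sections \ref{sec:norms} and \ref{sec:weights} provide the tools. The theorems are proved in Sections \ref{sec:obstr}--\ref{sec:hoelder}. Section \ref{sec:cones} settles the exponents left open for cones in \cite{Ru2}, Section \ref{sec:examples} contains examples, and Section \ref{sec:remark} states what remains open.

\section{Behavior of the $L^p$-Norms under Desingularization}\label{sec:norms}

We put $\Omega'=\pi^{-1}(\Omega)$ and identify $\Omega^*$ with $\Omega'\setminus X$. A \emph{nice polydisc} is a chart $t$ of $M$, defined near the closed unit polydisc, in which $X=\{t_1\cdots t_k=0\}$. Fix a hermitian metric $h$ on $M\setminus X$ which is comparable in these charts to
$$\sum_{i\leq k}|dt_i/t_i|^2+\sum_{i>k}|dt_i|^2.$$
For a real divisor $\Theta$, let $\sigma^\Theta$ be a positive function which is locally comparable to $\prod_{i\leq k}|t_i|^{a_i}$, where $a_i$ is the coefficient of $\{t_i=0\}$ in $\Theta$.

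Let $L^p(\Theta)$ be the space of forms $f$ such that $\sigma^\Theta|f|_h\in L^p(dV_h)$ on every compact subset of $\Omega'$. It increases with $\Theta$. Let $\LL^p_q$ be the space of $(0,q)$-forms which are $L^p$ for the induced metric on every compact subset of $\Omega$.

Let $f$ be a smooth $(0,q)$-form with values in $\OO(D)$, and $\phi$ a smooth $(d,q)$-form with values in $\OO(-D)$. Then, locally,
\begin{equation}\label{eq:smooth}
|f|_h\lesssim\sigma^{-D},\qquad|\phi|_h\lesssim\sigma^{D+X}.
\end{equation}
Hence $f\in L^p(\Theta)$ if $D\leq[\Theta]_p$. Conversely, Laurent expansion shows that a function in $L^p(\Theta)$ which is holomorphic off $X$ is a section of $\OO([\Theta]_p)$.

Let $\lambda_1^2\geq\dots\geq\lambda_d^2$ be the eigenvalues of the induced metric with respect to $h$. For surfaces, their behavior goes back to Hsiang and Pati \cite{HP}. We need only that
\begin{equation}\label{eq:lambda}
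\lambda_1\asymp|z|\asymp\sigma^Z,\qquad\lambda_1\cdots\lambda_d\asymp\sigma^J,\qquad dV\asymp\sigma^{2J}dV_h.
\end{equation}
Indeed, locally $z_j=t^mf_j$, where $t^m$ defines $Z$ and some $f_j$ has no zeros. All the forms $dz_j/t^m$ are $h$-bounded, and one of them has nonzero residue along $t_1=0$. This gives the first relation. The others follow from $(\lambda_1\cdots\lambda_d)^2\asymp\sum_{|I|=d}|dz_I|_h^2$ and the definition of $J$.

Fix real divisors $B\geq A\geq Z$ with
$$\sigma^B\lesssim\lambda_d\leq\lambda_2\lesssim\sigma^A.$$
By \eqref{eq:lambda}, we may always take $A=Z$ and $B=J-(d-1)Z$. For $d=2$ we may take $A=B=J-Z$. Put $\rho=-\log|z|$. Then $|\dq\rho|\lesssim1/|z|$ and $|\dq\rho|_h\lesssim1$.

\begin{lem}\label{lem:norms}
Let $\Delta=\frac2pJ$. Then $\LL^p_0=L^p(\Delta)$, and for forms of the indicated degree,
\begin{gather*}
L^p(\Delta-qB)\subset\LL^p_q\subset L^p\big(\Delta-(q-1)A-Z\big)\quad(q\geq1),\\
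L^p(\Delta-J+Z)\subset\LL^p_{d-1},\qquad\dq\rho\wedge\LL^p_q\subset L^p(\Delta-qA).
\end{gather*}
\end{lem}

\begin{proof}
Diagonalizing both metrics gives
$$\lambda_{d-q+1}\cdots\lambda_d\,|f|\leq|f|_h\leq\lambda_1\cdots\lambda_q\,|f|$$
for $(0,q)$-forms $f$. Combine this with \eqref{eq:lambda}. For the last inclusion, note that
$|\dq\rho\wedge f|_h\lesssim\lambda_1\lambda_2^q|f|/|z|\lesssim\sigma^{qA}|f|$.
\end{proof}

We use logarithmic cut-off functions of the kind found in \cite{PS,Ru4}. Let $\chi_\nu=\chi_0(\rho/\nu)$, where $\chi_0$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then $\dq\chi_\nu=O(1/\nu)\,\dq\rho$ is supported in $S_\nu=\{\nu\leq\rho\leq2\nu\}$.

Call $\Theta$ \emph{$p$-regular} if $p=\infty$, or if no point lies on more than $p'$ components of $X$ whose coefficient in $\Theta$ is an integer.

\begin{lem}\label{lem:cut}
Let $\dq\rho\wedge f\in L^p(\Theta)$, and let $\phi$ be a smooth $(d,*)$-form of complementary degree with values in $\OO(-D)$. Assume that $D\geq\lfloor\Theta\rfloor$, or that $\Theta$ is $p$-regular and $D\geq[\Theta]_p$. Then
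$$\lim_{\nu\rightarrow\infty}\int\dq\chi_\nu\wedge f\wedge\phi=0.$$
\end{lem}

\begin{proof}
By \eqref{eq:smooth} and H\"older's inequality for $dV_h$, the integral is bounded by
$$\frac C\nu\,\big\|\sigma^\Theta|\dq\rho\wedge f|_h\big\|_{L^p(S_\nu)}\,\big\|\sigma^{D+X-\Theta}\big\|_{L^{p'}(S_\nu)}.$$
If $D\geq\lfloor\Theta\rfloor$, all coefficients of $D+X-\Theta$ are positive, so both norms are bounded. This includes the case $p=\infty$.

In the remaining case, the first norm tends to $0$. The coefficients of $D+X-\Theta$ are nonnegative, and locally at most $p'$ of them vanish. Since $-\log|t_i|\lesssim\nu$ on $S_\nu$, each vanishing coefficient contributes a factor $O(\nu^{1/p'})$ to the second norm. Hence that norm is $O(\nu)$.
\end{proof}

\section{Weighted Cohomology of the Desingularization}\label{sec:weights}

We use four standard facts. Let $L$ be a holomorphic line bundle on $M$ and $q\geq1$.

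\begin{itemize}
\item[(F1)] $H^q(\Omega',L)=(R^q\pi_*L)_0$ has finite dimension, vanishes for $q\geq d$, and does not change if $\Omega$ is replaced by a smaller Stein neighborhood of $0$.
\item[(F2)] Integration identifies its dual with $H^{d-q}_c(\Omega',K_M\otimes L^{-1})$ (Serre duality).
\item[(F3)] The map $H^q(\Omega',L(-mZ))\rightarrow H^q(\Omega',L)$ is zero for large $m$ \cite[Proposition 1.3]{FOV1}.
\item[(F4)] There is a domain $\wt\Omega\supset\supset\Omega$ of the same kind as $\Omega$ with the following property. Each closed $\omega\in L^p_{0,q}(\Omega^*)$ can be written as $\wt\omega+\dq w$, where $\wt\omega\in L^p_{0,q}(\wt\Omega^*)$ is closed and $w\in L^p_{0,q-1}(\Omega^*)$ vanishes near $0$. For $p=\infty$, one can take $w$ of class $C^{1/2}$. This is Grauert's bump method, see \cite[IV.7]{LM} and \cite[Section 3]{Ru2}.
\end{itemize}

The next lemma is a logarithmic variant of the weighted Dolbeault lemma of \cite{Ru3}.

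\begin{lem}\label{lem:dolb}
Let $D$ be an integral divisor, $0<\gamma<1$ and $q\geq1$. Every closed $(0,q)$-form $\omega\in L^p(D+\gamma X)$ can be written on $\Omega^*$ as
$$\omega=\xi+\dq v,$$
where $v\in L^p(D+\gamma X)$ and $\xi$ is a smooth closed form on $\Omega'$ with values in $\OO(D)$. Moreover, $\int\omega\wedge\phi=\int\xi\wedge\phi$ for all smooth closed $(d,d-q)$-forms $\phi$ with values in $\OO(-D)$ and compact support in $\Omega'$.
\end{lem}

\begin{proof}
Consider the sheaves on $\Omega'$ of $(0,*)$-forms $f$ with $f,\dq f\in L^p(D+\gamma X)$. They are fine, since smooth functions have $h$-bounded differentials. They contain the smooth Dolbeault complex of $\OO(D)$, and the kernel in degree $0$ is $\OO(D)$. The decomposition therefore follows once we prove local exactness.

We work in a nice polydisc and may assume $D=0$. Let $f\in L^p(\gamma X)$ be closed off $X$. Its coefficients are locally integrable because $\sigma^{(1-\gamma)X}\in L^{p'}(dV_h)$. By Lemma \ref{lem:cut}, $f$ is closed across $X$.

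The Cauchy transform $T$ in one variable satisfies
$$|t|^\gamma|Tg(t)|\leq\frac1\pi\int\frac{|\tau/t|^{1-\gamma}}{|1-\tau/t|}\,|\tau|^{1+\gamma}|g(\tau)|\,\frac{dA(\tau)}{|\tau|^2}.$$
This is a convolution on $\C^*$ with an integrable kernel. Hence $T$ maps the weight $|t|^{1+\gamma}$ to the weight $|t|^\gamma$ in $L^p(dA/|t|^2)$. It is also bounded on the unweighted $L^p$-space of a disc.

Suppose that $f=d\overline t_j\wedge a+b$, where $a$ and $b$ involve only $d\overline t_1,\dots,d\overline t_{j-1}$. Let $\zeta(t_j)$ be a cut-off function which equals $1$ near $0$, and let $T_j$ be the Cauchy transform in $t_j$. By the bounds above, $T_j(\zeta a)\in L^p(\gamma X)$. As $f$ is closed, we have
$$f-\dq T_j(\zeta a)=T_j\big(b\,\partial\zeta/\partial\overline t_j\big)$$
where $\zeta=1$. The right-hand side is closed, lies in $L^p(\gamma X)$, and involves only $d\overline t_1,\dots,d\overline t_{j-1}$. Induction on $j$ proves exactness.

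Finally, $\int\dq v\wedge\phi=-\lim\int\dq\chi_\nu\wedge v\wedge\phi=0$ by Lemma \ref{lem:cut}.
\end{proof}

\section{The Obstructions to $L^p$-Solvability (Theorem \ref{thm:one})}\label{sec:obstr}

Put $\Theta_j=\frac2pJ-jA$. The following statement will also be applied to surfaces and to cones.

\begin{thm}\label{thm:general}
Let $1\leq q\leq d$, assume that $q=1$ or $A=B$, and put $D=[\Theta_{q-1}]_p$. There is a linear map $c$ from the closed forms in $L^p_{0,q}(\Omega^*)$ to $R^q(D)$ with these properties.
\begin{itemize}
\item[(i)] If $c(\omega)=0$, then $\omega$ has a solution in $L^p(\Omega^*)$.
\item[(ii)] Let $q=1$, or let $\Theta_{q-1}$ be $p$-regular. If $\omega$ has an $L^p$-solution near $0$, then $c(\omega)=0$.
\item[(iii)] The image of $c$ contains $R^q([\frac2pJ-qB]_p,D)$.
\item[(iv)] The image of $c$ lies in $R^q(\lfloor\Theta_q\rfloor,D)$. If $\Theta_q$ is $p$-regular, it lies in $R^q([\Theta_q]_p,D)$.
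\end{itemize}
\end{thm}

\begin{proof}
Let $D^-=\lceil\Theta_{q-1}\rceil-X\leq D$. Since $Z\geq X$, a small $\gamma>0$ satisfies
$$\Theta_{q-1}-Z\leq D^-+\gamma X\leq\Theta_{q-1}.$$
By Lemma \ref{lem:norms}, $\omega\in L^p(D^-+\gamma X)$. Lemma \ref{lem:dolb} gives $\omega=\xi+\dq v$ with
$$v\in L^p(\Theta_{q-1})\subset\LL^p_{q-1}.$$
The inclusion holds because $(q-1)A=(q-1)B$. Let $c(\omega)$ be the class of $\xi$ in $R^q(D)$. Under (F2), it is the functional $[\phi]\mapsto\int\omega\wedge\phi$, so it is well defined. By (F1), it depends only on the germ of $\omega$ at $0$.

(i) Apply the construction on $\wt\Omega$ to the form $\wt\omega$ from (F4). Then $\xi=\dq u$, where $u$ is smooth with values in $\OO(D)$ and hence lies in $L^p(\Theta_{q-1})$. So $u+v+w$ is a solution in $L^p(\Omega^*)$.

(ii) After shrinking $\Omega$, we have $\omega=\dq u$ with $u\in\LL^p_{q-1}$. Let $q=1$. Locally, $u-v$ differs from a smooth primitive of $\xi$ by a holomorphic function in $L^p(\frac2pJ)$, that is, by a section of $\OO(D)$. Hence $u-v$ is a smooth section of $\OO(D)$, and $c(\omega)=0$. If $\Theta_{q-1}$ is $p$-regular, Lemmas \ref{lem:norms} and \ref{lem:cut} give
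$$\int\omega\wedge\phi=-\lim_{\nu\rightarrow\infty}\int\dq\chi_\nu\wedge u\wedge\phi=0$$
for every class $[\phi]$ in the dual space.

(iii) Represent a class in $R^q([\frac2pJ-qB]_p)$ by a smooth form $\xi$ on $\pi^{-1}(\wt\Omega)$. It lies in $L^p_{0,q}(\Omega^*)$ by Lemma \ref{lem:norms}, and $c(\xi)=[\xi]$.

(iv) By (F1), we may assume $q<d$. Let $D'$ be $\lfloor\Theta_q\rfloor$ or $[\Theta_q]_p$, according to the case. By (F2), a functional on $R^q(D)$ which annihilates $R^q(D',D)$ is represented by a form $\phi=\dq\psi$, where $\psi$ is smooth and compactly supported with values in $\OO(-D')$. Since $\dq\rho\wedge\omega\in L^p(\Theta_q)$, Lemma \ref{lem:cut} gives
$$\int\omega\wedge\phi=\pm\lim_{\nu\rightarrow\infty}\int\dq\chi_\nu\wedge\omega\wedge\psi=0.$$
As $R^q(D)$ has finite dimension, $c(\omega)\in R^q(D',D)$.
\end{proof}

Taking $q=1$, $A=Z$ and $B=J-(d-1)Z$ gives the first part of Theorem \ref{thm:one}. The second part rests on a Poincar\'e inequality on curves.

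\begin{lem}\label{lem:poincare}
Let $2\leq p\leq\infty$, and let $u$ be a distribution on a punctured neighborhood of $0$ with $\dq u\in L^p$. Then $u\in L^p$ near $0$.
\end{lem}

\begin{proof}
Let $p<\infty$ first. By a cut-off and Friedrichs regularization, we may assume that $u$ is smooth on a punctured ball $U^*\subset Y$ and vanishes near $bU$. Write the K\"ahler form as $\beta=d\vartheta$ with $\vartheta$ bounded.

Let $z_I$ be a $(d-1)$-tuple of coordinates. Almost every fiber $C$ of $z_I$ in $U$ is empty or a smooth curve avoiding $0$, so $u|_C$ has compact support. On $C$, the form $|u|^{p-2}du\wedge d\overline u=\frac2p\,d(|u|^{p-2}u\,d\overline u)$ has integral zero. Therefore
$$\int_C|u|^{p-2}|du|^2\beta=2\int_C|u|^{p-2}|\dq u|^2\beta\leq2\|u\|_p^{p-2}\|\dq u\|_p^2,$$
where derivatives and norms are taken on $C$. By Stokes' theorem and the Cauchy--Schwarz inequality,
$$\|u\|_p^p=-\int_Cd|u|^p\wedge\vartheta\lesssim\int_C|u|^{p-1}|du|\,\beta\lesssim\|u\|_p^{p-1}\|\dq u\|_p.$$
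So $\int_C|u|^p\beta\lesssim\int_C|\dq u|^p\beta$, with a constant independent of $C$. Integrate over the values of $z_I$ and sum over $I$. Since $\sum_I\beta\wedge z_I^*dV_{\C^{d-1}}$ is a constant multiple of $dV$, we obtain $u\in L^p(U^*)$.

If $p=\infty$, then $u\in L^s$ for all $s<\infty$. By the proof of Theorem \ref{thm:general}, the equation has bounded local solutions on $M$. They differ from $u$ by sections of $\OO([\frac2sJ]_s)$, and this sheaf is $\OO_M$ for large $s$. So $u$ is bounded.
\end{proof}

The lemma and Theorem \ref{thm:general}(i),(ii) give the statement on exact forms in Theorem \ref{thm:one}. If $\OO_{Y,0}$ has depth at least $3$, then $H^1(\Omega^*,\OO)=0$ by Scheja's theorem \cite{Sch}. This finishes the proof of Theorem \ref{thm:one}.

\section{Periods and Surfaces (Theorems \ref{thm:surface} and \ref{thm:periods})}\label{sec:periods}

Let $\Theta=\frac2pJ-J+Z$. Every $\psi\in\KK$ is meromorphic along $X$, by Levi's extension theorem applied to the quotients $\psi/dz_I$. In a nice polydisc contained in its domain, write
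$$\psi=\sum_\alpha\psi_\alpha t^\alpha\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_d}{t_d},$$
and let $a_1,\dots,a_k$ be the coefficients of $\Theta$ there. Call $\alpha$ \emph{admissible} if $\alpha_i\geq a_i$ for all $i\leq k$, with equality for at most $p'$ indices if $p<\infty$, and for no index if $p=\infty$.

\begin{lem}\label{lem:periods}
For $\psi\in\KK$, the following are equivalent.
\begin{itemize}
\item[(a)] $\psi\in\KK_p$.
\item[(b)] $\langle\omega,\psi\rangle=0$ for all closed $\omega\in L^p_{0,d-1}(\Omega^*)$.
\item[(c)] In every such polydisc, $\psi_\alpha=0$ unless $\alpha$ is admissible.
\end{itemize}
\end{lem}

\begin{proof}
(a)$\Rightarrow$(b). Using $1-\chi_\nu$ as the cut-off function, we get
$$|\langle\omega,\psi\rangle|\lesssim\nu^{-1}\|\omega\|_{L^p(S_\nu)}\big\|\psi/|z|\big\|_{L^{p'}(S_\nu)}\rightarrow0.$$

(c)$\Rightarrow$(a). By \eqref{eq:lambda}, the $L^{p'}$-norm of $\psi/|z|$ is comparable to the $L^{p'}(dV_h)$-norm of $\sigma^{-\Theta}|\psi|_h$. Monomial ideals are finitely generated. Hence $|\psi|_h$ is locally bounded by a finite sum of terms $\prod_{i\leq k}|t_i|^{\alpha_i}$ with $\alpha$ admissible. Their norms are estimated as in the proof of Lemma \ref{lem:cut}.

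(b)$\Rightarrow$(c). Let $\psi_\alpha\neq0$ with $\alpha$ not admissible. If $\alpha_i<a_i$ for some $i\leq k$, put $I=\{i\}$. Otherwise put $I=\{i\leq k:\alpha_i=a_i\}$. In this second case, $j=|I|$ satisfies $j>p'$ if $p<\infty$, and $j\geq1$ if $p=\infty$.

Let $s_i=-\log|t_i|$, and split $s=(s',s'')$ with $s'\in\R^I$. Consider the vector field
$$F(s)=b(|s'|)\,e(s'/|s'|)\,\kappa(s'')\,\frac{s'}{|s'|^j}.$$
Here $e\geq0$ is a nonzero test function on the part of the unit sphere with positive coordinates, and $\kappa\geq0$ is a nonzero test function on $(1,2)^{d-j}$. The smooth function $b$ increases from $0$ to $1$ on a compact interval, placed so far out that all $s_i\geq1$ on $\supp F$. Then $\dv F=b'e\kappa|s'|^{1-j}$ has compact support and positive integral. Put
$$\eta=t^{-\alpha}\sum_{i=1}^d(-1)^{i-1}F_i(s)\bigwedge_{l\neq i}\frac{d\overline t_l}{\overline t_l},\qquad\text{so that}\qquad\dq\eta=-\tfrac12\,t^{-\alpha}\dv F\,\bigwedge_{l=1}^d\frac{d\overline t_l}{\overline t_l}.$$
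Extended by zero, $\eta$ is smooth on $M\setminus X$, and $\dq\eta$ has compact support there. We have
$$\sigma^\Theta|\eta|_h\lesssim|s'|^{1-j}\prod_{i\in I}|t_i|^{a_i-\alpha_i}.$$
In the first case this decays exponentially in $s'$. In the second case it is bounded, and $(j-1)p>j$ if $p<\infty$. So $\eta\in L^p(\Theta)\subset\LL^p_{d-1}$ by Lemma \ref{lem:norms}.

By (F1) in degree $d$, there is a smooth form $\eta'$ on $\pi^{-1}(\wt\Omega)$ with values in $\OO(-mZ)$ and $\dq\eta'=\dq\eta$. Take $m$ so large that $\eta'\in\LL^p_{d-1}$ and that $\eta'\wedge\psi$ is smooth across $X$. Then $\omega=\eta-\eta'$ is a closed form in $L^p_{0,d-1}(\Omega^*)$. Choosing $\chi=1$ on $\supp\eta$ and applying Stokes' theorem, we find
$$\langle\omega,\psi\rangle=-\int\dq\chi\wedge\eta'\wedge\psi=\int\dq\eta\wedge\psi=C_d\,\psi_\alpha\int\dv F\,ds$$
with a constant $C_d\neq0$. This contradicts (b).
\end{proof}

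\begin{proof}[Proof of Theorem \ref{thm:periods}]
By Lemmas \ref{lem:norms} and \ref{lem:dolb}, there is a divisor $D$ such that every closed $\omega\in L^p_{0,d-1}(\Omega^*)$ is cohomologous on $\Omega^*$ to a smooth form $\xi$ with values in $L=\OO(D)$. So the image in the theorem has finite dimension. Periods vanish on exact forms. In view of Lemma \ref{lem:periods}, it remains to prove that $\xi$ is exact on $\Omega^*$ if all its periods vanish.

Put $L'=K_M(-D)$ and take all cohomology groups over $\Omega'$. By (F2) and (F3), the maps
$$H^1_c(L')\rightarrow H^1_c(L'(mZ)),\qquad H^{d-1}_c(L)\rightarrow H^{d-1}_c(L(mZ))$$
vanish for large $m$.

Let $[\phi]$ lie in the kernel of $\iota:H^1_c(L')\rightarrow H^1(L')$. Then $\phi=\dq\psi_1=\dq\psi_2$, where $\psi_1$ has compact support and values in $L'(mZ)$, and $\psi_2$ has values in $L'$. The form $\psi=\psi_2-\psi_1$ is holomorphic on $\Omega^*$. If $\chi$ has compact support and equals $1$ near $X\cup\supp\psi_1$, then
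$$\phi=\dq(\chi\psi_2)-\dq\chi\wedge\psi.$$
Hence $\int\xi\wedge\phi=\pm\langle\xi,\psi\rangle=0$.

So $[\xi]$ lies in the image of the transpose of $\iota$. Up to sign, this is the natural map $H^{d-1}_c(L)\rightarrow H^{d-1}(L)$. Therefore $[\xi]$ vanishes in $H^{d-1}(L(mZ))$, and $\xi$ is exact on $\Omega^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Apply Theorem \ref{thm:general} with $A=B=J-Z$. Part (i) and $R^2(D)=0$ give $H^2_{(p)}=0$. For $q=1$, the bounds (iii) and (iv) coincide when $\Theta_1=Z+(\frac2p-1)J$ is $p$-regular. This holds for $p=\infty$. It holds for $p\leq2$, since at most two components of $X$ meet. Among the other $p$, only finitely many give $\Theta_1$ an integer coefficient. This proves (a).

For $p\geq2$, the map $H^1_{(p)}\rightarrow H^1(\Omega^*,\OO)$ is injective by Theorem \ref{thm:one}. So (b) follows from Theorem \ref{thm:periods}.
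\end{proof}

\section{H\"older Estimates for Bounded Forms (Theorem \ref{thm:hoelder})}\label{sec:hoelder}

We use the classical device of passing to symmetric functions under a branched covering. Averaging over the covering map controls the branch locus.

By (F4) and Theorem \ref{thm:one}, there is a bounded solution $u$ which is $C^{1/2}$ up to the boundary away from $0$. On $M$, the form $\pi^*\omega$ is bounded, and the equation extends across $X$ by Lemma \ref{lem:cut}. So $u\circ\pi$ is $C^{3/4}$ near $X$.

The proof of Lemma \ref{lem:dolb} gives local solutions in $L^\infty(-X+\gamma X)$, which tend to $0$ at $X$. They differ from $u$ by holomorphic functions. Hence $u$ is holomorphic on each compact component of $X$, and so it is locally constant on $X$. Subtracting a holomorphic function on the normalization of $\wt\Omega$, which is Stein, we may assume that $u=0$ on $X$.

Consequently $u$ is continuous near $0\in Y$, and $|u|\lesssim|z|^\epsilon$ for some $0<\epsilon<1$. By \eqref{eq:lambda}, there is also $m\geq1$ such that lengths on $M$ are at most $C|z|^{-m}$ times lengths on $Y$.

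Let $\Gamma$ be a path of length $r$ from $x$ to $x'$ in a small neighborhood of $0$. Put $\delta=|u(x)-u(x')|$ and $a=\max_\Gamma|z|$. We claim that $\delta\lesssim r^{1/\mu}$.

If $r\leq a^{3m}$, then $|z|\geq a/2$ on $\Gamma$. The length of $\Gamma$ in $M$ is $O(r^{2/3})$, so $\delta\lesssim r^{1/2}$. From now on, assume that $a\leq r^{1/(3m)}$ and $\delta>0$, and put $\kappa=\epsilon/(3m)$.

There are a neighborhood $U$ of $0$ in $Y$, a ball $G\subset\C^d$ about $0$, and a ball $\Lambda$ in the space of linear maps $\C^n\rightarrow\C^d$ with the following property. Uniformly for $\ell\in\Lambda$, we have $|z|\lesssim|\ell z|$ on $U$, and $\ell:U\cap\ell^{-1}(G)\rightarrow G$ is a $\mu$-sheeted branched covering. It suffices to center $\Lambda$ at a map whose kernel meets the tangent cone only in $0$. Put
$$\Phi_\ell(x)=\int_U|\ell(z-x)|^{\kappa-2d}\,dV(z).$$
We have $\int_\Lambda|\ell w|^{\kappa-2d}d\ell\lesssim|w|^{\kappa-2d}$. By Lelong's estimate, a ball of radius $t$ meets $U$ in volume $O(t^{2d})$. Hence $\int_\Lambda\Phi_\ell(x)\,d\ell$ is bounded uniformly in $x$.

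Choose $x_0,\dots,x_\mu\in\Gamma$ such that $\tau_i=u(x_i)$ satisfies $|\tau_i-u(x)|=i\delta/\mu$. Then choose $\ell\in\Lambda$ with $\sum_i\Phi_\ell(x_i)\lesssim1$, and put $y_i=\ell x_i$. Counting preimages with multiplicity, the functions
$$P_i(y)=\prod_{z\in U,\ \ell z=y}\big(\tau_i-u(z)\big)$$
are continuous on $G$, and $P_i(y_i)=0$. Each factor is $O(a^\epsilon+|y|^\epsilon)$, hence $O((r+|y-y_0|)^\kappa)$.

Let $\theta$ be the modulus of the Jacobian determinant of $\ell|_Y$. Then $\|(d\ell)^{-1}\|\lesssim1/\theta$. Since $\mu\geq2$, the product rule gives, off the branch locus,
\begin{equation}\label{eq:P}
|\dq P_i|\,dV_{\C^d}\lesssim(r+|y-y_0|)^\kappa\,\ell_*(\theta\,dV)\lesssim(r+|y-y_0|)^\kappa\,\ell_*(dV).
\end{equation}
Thus $P_i$ is bounded and its $\dq$-derivative off the branch locus is integrable. By \cite[Theorem 3.2]{Ru1}, this is then its distributional derivative on all of $G$.

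Let $\mathcal B$ be the Bochner--Martinelli kernel, which is homogeneous of degree $1-2d$. Distinguishing the cases $|y-y_0|\geq Cr$ and $|y-y_0|<Cr$, we see that
$$(r+|y-y_0|)^\kappa|\mathcal B(y-y_0)-\mathcal B(y-y_i)|\lesssim r\big(|y-y_0|^{\kappa-2d}+|y-y_i|^{\kappa-2d}\big).$$
Apply the Bochner--Martinelli formula to $P_i$ times a fixed cut-off function on $G$. It holds at the points $y_0$ and $y_i$, since $P_i$ is continuous and the integrals converge absolutely there. The term containing the derivative of the cut-off function is uniformly Lipschitz near $0$. With \eqref{eq:P}, we obtain
$$|P_i(y_0)|=|P_i(y_0)-P_i(y_i)|\lesssim r\big(1+\Phi_\ell(x_0)+\Phi_\ell(x_i)\big)\lesssim r.$$
Now $P_i(y_0)=Q(\tau_i)$ for a single monic polynomial $Q$ of degree $\mu$, and $|\tau_i-\tau_j|\geq\delta/\mu$ for $i\neq j$. Lagrange interpolation yields
$$1=\sum_{i=0}^\mu\frac{Q(\tau_i)}{\prod_{j\neq i}(\tau_i-\tau_j)}\lesssim\frac r{\delta^\mu}.$$
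This proves the claim, so $u\in C^{1/\mu}(\overline\Omega)$. The forms considered in the theorem make up the closed subspace $\ker c$ of $L^\infty_{0,1}(\Omega^*)$. The estimate therefore follows from the open mapping theorem.

To prove optimality, let $1/\mu<\alpha\leq1$, and choose an integer $k$ with $k(\mu\alpha-1)>\mu-1$. Let $Y\subset\C^4$ be the image of
$$(s,t)\mapsto(s,\ t^\mu,\ t^{\mu+1},\ s^kt).$$
This map is proper, injective, and an immersion off the origin. So $Y$ has an isolated singularity, whose multiplicity is $\dim\C\{s,t\}/(s,t^\mu)=\mu$.

The form $\omega=t\,d\overline s$ is bounded near $0$. By Hartogs' theorem, its solutions are the functions $u=\overline st+g(s,t)$ with $g$ holomorphic. Suppose that one of them is $C^\alpha$ near $0$. For $|t|=|s|^{k/(\mu-1)}$, the inner distance from $(s,0)$ to $(s,t)$ is $O(|t|^\mu)$. Cauchy's estimate in $t$ gives
$$|\overline s+g_t(s,0)|\lesssim|s|^{k(\mu\alpha-1)/(\mu-1)}=o(|s|).$$
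But $s(\overline s+g_t(s,0))$ has mean value $r^2$ on the circle $|s|=r$. This contradiction completes the proof of Theorem \ref{thm:hoelder}.

\section{Homogeneous Varieties with an Isolated Singularity}\label{sec:cones}

Let $Y$ be the cone over a projective manifold $X$. Its blow-up $M$ is the total space of $N=\OO_X(-1)$. Here $Z=X$ and $J=dX$, so we may take $A=B=X$. Every divisor is $p$-regular because $X$ is smooth. Expansion along the fibers gives
$$R^q(-jX)=\bigoplus_{m\geq j}H^q(X,\OO(N^{-m}))$$
\cite[Theorem 5.1]{Ru1}, and the natural maps between these spaces are the inclusions. So Theorem \ref{thm:general} yields the following result, which closes the gap between Theorems 1.1 and 1.2 of \cite{Ru2}.

\begin{thm}
For $1\leq q\leq d$, we have $H^q_{(p)}\cong\bigoplus_mH^q(X,\OO(N^{-m}))$. The sum runs over $m>q-2d/p$ if $p<\infty$, and over $m\geq q$ if $p=\infty$.
\end{thm}

\section{Examples of Hypersurface Singularities}\label{sec:examples}

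For a hypersurface $\{f=0\}$, the module $\KK$ is generated by the Poincar\'e residue $\psi_0$, and $|\psi_0|\asymp1/|df|$. As $\KK_p$ is a submodule, $\KK=\KK_p$ holds exactly if $\psi_0\in\KK_p$.

\begin{thm}
Let $f=z_1^a+z_2^b+z_3^c$ with $2\leq a\leq b\leq c$, and let $2\leq p\leq\infty$. Then $H^1_{(p)}=0$ if and only if
$$\frac1a+\frac2b+\frac1c-1\ \geq\ \frac2p\Big(\frac1b+\frac1c\Big),$$
where the inequality must be strict if $p=\infty$.
\end{thm}

\begin{proof}
Put $dW=|\psi_0|^2dV$. By Theorem \ref{thm:surface}(b), we have to estimate the integral of $|z|^{-p'}|df|^{2-p'}dW$. Let $T_\tau w=(\tau^{1/a}w_1,\tau^{1/b}w_2,\tau^{1/c}w_3)$. Decompose a punctured neighborhood into shells $T_\tau(\Sigma)$, where $\tau=2^{-j}$ and $\Sigma\subset Y\setminus\{0\}$ is compact. The map $T_\tau$ multiplies $dW$ by $\tau^{2(1/a+1/b+1/c-1)}$, and on $\Sigma$,
$$|w_3|+\tau\lesssim\tau^{-1/c}|T_\tau w|\lesssim1,\qquad|w_1|^{a-1}\lesssim\tau^{1/a-1}|df(T_\tau w)|\lesssim1.$$
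The function $w_3$ vanishes only to first order on $\Sigma$. Hence the integral over a shell equals $\tau^eI_\tau$, where
$$e=2\Big(\frac1b+\frac1c\Big)-p'\Big(1-\frac1a+\frac1c\Big).$$
Here $I_\tau\asymp1$ if $p'<2$, and $1\lesssim I_\tau\lesssim\log(1/\tau)$ if $p'=2$. Summing over the shells shows that $\psi_0\in\KK_p$ exactly if $e\geq0$ for $p<\infty$, and exactly if $e>0$ for $p=\infty$. Division by $p'$ gives the stated inequality.
\end{proof}

Among the exponents $p\geq2$, the equation is thus solvable at $D_4$, $E_6$ and $E_8$ exactly for $p\geq8/3$, $p\geq14/5$ and $p\geq32/11$, respectively. For $E_8$, the unconditional result of \cite{ALRSW} requires $p$ to exceed a number which is at least $28/9$. Bounded solvability holds on all the surfaces $z_1^3+z_2^3+z_3^c=0$, although their geometric genus is unbounded.

Our second example shows the effect of triple intersections for $p=2$. Let
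$$f=z_1z_2z_3+z_1^4+z_2^4+z_3^4+z_4^4,$$
and let $\Omega$ be a small ball. Blow up the origin, and let $w$ be a local equation of the exceptional divisor. Then $\psi_0$ generates the canonical sheaf of the strict transform.

The strict transform is smooth, with $\{w=0\}$ a reduced normal crossing divisor, except at nodes $x_1x_2=wy$. At a node, $\psi_0/w$ is a multiple of $y\,d\log x_1\wedge d\log x_2\wedge d\log w$. So $\psi_0$ is a section of $K_M(X-Z)$. By Lemma \ref{lem:periods}, $z_j\psi_0\in\KK_2$ for all $j$.

At the point $[0:0:0:1]$, however, $\psi_0/w$ is a unit times $dx_1\wedge dx_2\wedge dx_3/(x_1x_2x_3)$. The integral of $|\psi_0|^2/|z|^2$ over $|z|>\epsilon$ therefore grows at least like $(\log1/\epsilon)^3$, and $\psi_0\notin\KK_2$. Hence $\dim H^2_{(2)}=1$, although every element of $\KK$ is a section of $K_M(X-Z)$. So the divisor $Z-X$, which governs the $L^2$-theory when no three components meet \cite{Ru4}, does not do so in general.

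\section{A Remark on Higher Dimensions}\label{sec:remark}

The full problem is to compute $H^q_{(p)}$ for all $d$, $q$ and $p$, and we have not solved it for $d\geq3$. There the eigenvalues $\lambda_2,\dots,\lambda_d$ need not be comparable, and a radial cut-off function removes only $\lambda_1$. For $q=1$, we then obtain in general only the two bounds of Theorem \ref{thm:general}. For $2\leq q\leq d-1$ and $p\neq2$, our argument proves that $H^q_{(p)}$ has finite dimension only when one can take $A=B$.

\end{document}
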